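\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\title[Minkowski type inequalities]{Minkowski type inequalities in higher dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two extensions of Minkowski's inequality beyond $\R^3$. For closed $(n-1)$-convex hypersurfaces immersed in $\R^{n+1}$, we prove the top Alexandrov-Fenchel inequality up to a factor that depends only on the degree of the Gauss map. The factor is one when the degree is nonnegative, which gives the sharp inequality for solid tori in every dimension. For closed surfaces of any topology and any codimension, we prove $\int_\Sigma|H|\ge 2\pi|\Sigma|^{1/2}$. This constant is within $12$ percent of that of the round sphere. Both results rest on a differential inequality for the component function of J.~Li and X.~Li, which we establish in all dimensions and codimensions.
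\end{abstract}

\maketitle

\section{Introduction}

Minkowski's inequality
\begin{equation}\label{mink}
\int_\Sigma |H|\ge 4\sqrt{\pi}\,|\Sigma|^{1/2}
\end{equation}
for convex surfaces in $\R^3$ is the simplest of the Alexandrov-Fenchel inequalities involving curvature. For a convex hypersurface in $\R^{n+1}$, these inequalities compare the integrals of the elementary symmetric functions $\sigma_k$ and $\sigma_{k-1}$ of the principal curvatures. The top one is
\begin{equation}\label{AF}
\Big(\int_\Sigma\sigma_{n-1}\Big)^2\ge\frac{2n\omega_n}{n-1}\int_\Sigma\sigma_{n-2},\qquad\omega_n=|\Sp^n|.
\end{equation}

Inequalities of this kind are a main motivation for the Neumann problem. Cabr\'e \cite{Cabre} derived the isoperimetric inequality from a linear Neumann problem, and Brendle \cite{Brendle} derived a sharp form of the Michael-Simon inequality \cite{MS} from one. Qiu-Xia \cite{QX} obtained Alexandrov-Fenchel inequalities from the Neumann problem for Hessian equations solved by Ma-Qiu \cite{MQ}, and Qiu-Zhang \cite{QZ} carried the existence theory over to special Lagrangian type equations. These fully nonlinear results are set on convex domains. The inequality between $\int\sigma_k$ and $\int\sigma_{k-1}$, however, is expected to hold as soon as $\Sigma$ is \emph{$k$-convex}, that is, $\sigma_1,\dots,\sigma_k>0$.

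This question goes back to Trudinger \cite{Tr}. Guan-Li \cite{GL} settled it for star-shaped domains; see \cite{Li,SW} for spiral-star-shaped and axisymmetric cases. Chang-Wang \cite{CW} obtained non-sharp constants for $(k+1)$-convex domains. Very recently, Li-Li \cite{LL2} and Fogagnolo-Mazzieri \cite{FM} proved \eqref{mink} for all closed embedded surfaces in $\R^3$. In higher dimensions, Li-Li \cite{LL1} proved \eqref{AF} for embedded $(n-1)$-convex hypersurfaces diffeomorphic to $\Sp^n$. Their proof compares a signed support function with the support function of the convex hull, and this comparison already fails for tori of revolution. The proofs in \cite{LL2,FM} treat handles by bounding the circumradius by the mean width, a bound which fails in $\R^{n+1}$ for $n\ge3$.

Our first theorem allows handles and self-intersections in every dimension.

\begin{theorem}\label{thm1}
Let $n\ge3$, and let $\Sigma^n$ be a closed connected oriented manifold, smoothly immersed in $\R^{n+1}$ as an $(n-1)$-convex hypersurface. Let $d=\omega_n^{-1}\int_\Sigma\sigma_n$ be the degree of its Gauss map. Then
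\begin{equation}\label{main1}
\max\{1,1-d\}\Big(\int_\Sigma\sigma_{n-1}\Big)^2\ge\frac{2n\omega_n}{n-1}\int_\Sigma\sigma_{n-2}.
\end{equation}
In particular, if $\int_\Sigma\sigma_n\ge0$, then the sharp inequality \eqref{AF} holds, with equality if and only if $\Sigma$ is a round sphere.
\end{theorem}

If $\Sigma$ bounds a domain $\Omega$, then $d=\chi(\overline\Omega)$. Thus \eqref{AF} holds for every $(n-1)$-convex solid torus $\overline\Omega\cong\Sp^1\times\overline{B^n}$.

Another way to generalize \eqref{mink} is to raise the codimension. The Michael-Simon inequality gives \eqref{mink} with $2\sqrt\pi\approx3.54$ in place of $4\sqrt\pi\approx7.09$; see \cite{Brendle} for codimension at most two and \cite{Iso} for higher codimension. That constant is attained by flat discs, so any improvement has to use that the surface is closed. Our second theorem raises it to $2\pi\approx6.28$.

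\begin{theorem}\label{thm2}
Let $\Sigma$ be a closed surface, smoothly immersed in $\R^N$ with mean curvature vector $H$. Then
\begin{equation}\label{main2}
\int_\Sigma|H|\ge2\pi\,|\Sigma|^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
Neither theorem settles the full problem. We do not prove \eqref{AF} when $d<0$, and we expect the optimal constant in \eqref{main2} to be $4\sqrt\pi$. The method says nothing about $k<n-1$.
\end{remark}

Our proofs build on the work of Li-Li. The signed support function and its combination with Hilbert's spectral inequality are from \cite{LL1}. The component function $W$ is from \cite{LL2}, where it is shown to be a supersolution of a linear equation for generic embedded surfaces in $\R^3$. In Section \ref{secW} we prove this property in every dimension and codimension by writing $W$ as a minimum over trees. Theorem \ref{thm1} follows by using the signed support function as a \emph{test function} for $W$. For this it only has to be nonnegative, and one handle does not destroy that. For Theorem \ref{thm2} we test with a truncation of $W$ in Gauss space. The truncation error is absorbed by the deficit in the Gaussian Poincar\'e inequality, which is estimated in Section \ref{secG}.

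\medskip
{\bf Notations.} We write $a^+=\max\{a,0\}$ and $H=-\Delta_\Sigma x$, so that $|H|=2$ on the unit $2$-sphere. On $\Sp^n$ we set $L=\Delta_{\Sp^n}+n$. The standard Gaussian measure on $\R^N$ and its density are both denoted by $\gamma$. In one variable, $\varphi(t)=(2\pi)^{-1/2}e^{-t^2/2}$, $\Phi(t)=\int_{-\infty}^t\varphi$ and $\overline\Phi=1-\Phi$.

\section{Preliminaries}

\subsection{Height functions}
Let $x:\Sigma^n\to\R^N$ be an immersion of a closed connected manifold, $n\ge2$. For $\xi\in\R^N$ set
\[
f_\xi=x\cdot\xi,\qquad h(\xi)=\max_\Sigma f_\xi .
\]
Thus $h$ is the support function of the convex hull of $x(\Sigma)$. A point $y$ is critical for $f_\xi$ exactly when $(y,\xi)$ lies in the normal bundle $\cN$. At such a point put $A_\xi(y)=-\nabla^2f_\xi(y)$. Then $\tr A_\xi=H\cdot\xi$.

We give $\cN$ the product of the volume of $\Sigma$ and Lebesgue measure on the fibers. The projection $\cN\to\R^N$, $(y,\xi)\mapsto\xi$, is proper and has Jacobian $|\det A_\xi|$. We call $\xi$ \emph{regular} if $f_\xi$ is a Morse function, and \emph{finite} if $f_\xi$ has finitely many critical points. By Sard's theorem, the regular vectors form an open set of full measure.

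Near a regular $\xi$, each critical point $y$ depends smoothly on $\xi$. By the implicit function theorem, its critical value $p_y(\xi)=f_\xi(y(\xi))$ satisfies
\begin{equation}\label{branch}
Dp_y=x(y),\qquad D^2p_y=A_\xi(y)^{-1},
\end{equation}
where the inverse is extended by zero on the normal space. By the area formula,
\begin{equation}\label{integrable}
\int_{|\xi|<r}\sum_y|D^2p_y|\,d\xi\le\int_{\cN\cap\{|\xi|<r\}}|\adj A_\xi|<\infty .
\end{equation}

Every smooth immersion is a $C^2$ limit of real analytic ones, for a compatible analytic structure on $\Sigma$ \cite[Chapters 2 and 4]{Hirsch}. For analytic immersions we use the following standard facts.
\begin{enumerate}
\item[(A1)] There is a number $B$ such that, for all $\xi$, the critical set of $f_\xi$ has at most $B$ components. This is uniform finiteness for subanalytic families \cite{BM,DM}.
\item[(A2)] If $D$ is a component of $\{f_\xi>t\}$ and $y\in\overline D$, there is a path which starts at $y$ and otherwise lies in $D$. This is the curve selection lemma \cite{DM}.
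\item[(A3)] Fix $a\ne0$. Over any bounded segment of almost every line parallel to $a$, there are only finitely many points of $Z=\{\det A_\xi=0\}\subset\cN$.
\end{enumerate}
To see (A3), note that $\det A_\xi$ is a nonzero analytic function on the connected manifold $\cN$. Hence $Z$ has locally finite $\mathcal H^{N-1}$ measure, and Eilenberg's inequality applies to its projection along $a$; see \cite[3.4.8--3.4.10 and 2.10.25]{Fed}.

We also need a theorem of Linhart \cite{Lin}; see \cite{BH}. It says that among compact convex sets of given circumradius $R$, a segment has the least mean width. Equivalently,
\begin{equation}\label{linhart}
\int_{\R^N}h\,d\gamma\ge\sqrt{2/\pi}\,R .
\end{equation}

\subsection{The signed support function}
Now let $N=n+1$, let $\nu$ be a unit normal, and put $A=d\nu$ and $p=x\cdot\nu$. Following \cite{LL1}, define
\[
\mu=\nu_\#(\sigma_{n-1}\,d\mathrm{vol}),\qquad P(\xi)=\sum_{\nu(y)=\xi}\sgn\sigma_n(y)\,p(y)
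\]
for regular $\xi\in\Sp^n$. By the area formula, $P\in L^1(\Sp^n)$.

\begin{lemma}[\cite{LL1}]\label{lemP}
We have $LP=\mu$ in the sense of distributions, and
\begin{equation}\label{hsiung}
\int_\Sigma p\,\sigma_{n-1}=\frac2{n-1}\int_\Sigma\sigma_{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{hsiung} is the classical Minkowski formula. The Newton tensor $T=\adj A$ is divergence free, with $TA=\sigma_nI$ and $\tr T=\sigma_{n-1}$. Moreover $\nabla x^\top=I-pA$ and $\nabla p=Ax^\top$. For $q\in C^\infty(\Sp^n)$ it follows that
\[
\operatorname{div}T\big(q(\nu)x^\top-p\,(\nabla^{\Sp^n}q)(\nu)\big)=q(\nu)\sigma_{n-1}-p\,\sigma_n\,(Lq)(\nu).
\]
Integrate over $\Sigma$ and apply the area formula to the last term.
\end{proof}

\section{The component function}\label{secW}

In this section $x:\Sigma^n\to\R^N$ is an analytic immersion of a closed connected manifold. For finite $\xi$, let $\beta_\xi(t)$ be the number of components of $\{f_\xi>t\}$, and set
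\[
W(\xi)=t_0+\int_{t_0}^\infty\beta_\xi(t)\,dt,\qquad t_0<\min f_\xi .
\]
This does not depend on $t_0$. The function $W$ is positively homogeneous of degree one, and $W\ge h$. Let $\cN_1\subset\cN$ be the set where $A_\xi$ has at most one negative eigenvalue.

\begin{theorem}\label{thmW}
The function $W$ extends to a Lipschitz function on $\R^N$. For every nonnegative $\phi\in C_c^\infty(\R^N)$,
\begin{equation}\label{super}
\int_{\R^N}W\Delta\phi\le\int_{\cN_1}\phi(\xi)\,\sigma_{n-1}(A_\xi)^+ .
\end{equation}
\end{theorem}

\subsection{A minimum over trees}
By a \emph{tree in $\Sigma$} we mean a finite tree $\mathcal T$ with a continuous map to $\Sigma$, not necessarily injective. Set
\[
\Lambda_\xi(\mathcal T)=\sum_{\text{vertices }v}f_\xi(v)-\sum_{\text{edges }e}\min_ef_\xi .
\]
The construction in the next lemma is a version of Kruskal's spanning tree algorithm.

\begin{lemma}\label{lemtree}
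Let $\xi$ be finite.
\begin{enumerate}
\item If every critical point of $f_\xi$ is a vertex of $\mathcal T$, then $W(\xi)\le\Lambda_\xi(\mathcal T)$.
\item Equality holds for a tree $\mathcal T_\xi$ whose vertices are exactly the critical points, and on each edge $e$ of which $f_\xi$ attains its minimum only at one endpoint $y_e$.
\item If $\xi$ is regular, then
\[
W(\xi)=\sum_y\epsilon_y\,f_\xi(y),\qquad\sum_y\epsilon_y=1,
\]
where the sums run over the critical points. Here $\epsilon_y=1$ if $A_\xi(y)>0$, $\epsilon_y\in\{0,-1\}$ if $A_\xi(y)$ has exactly one negative eigenvalue, and $\epsilon_y=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=f_\xi$.

(1) The vertices and edges contained in $\{f>t\}$ form a forest. Its number of components is the number of its vertices minus the number of its edges. Each component of $\{f>t\}$ contains a local maximum of $f$, and hence a component of this forest. So $\beta_\xi(t)$ is at most this difference, and we integrate in $t$.

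(2) Let $t_1>\dots>t_m$ be the critical values. For $t_{j+1}\le t<t_j$, inclusion identifies the components of $\{f\ge t_j\}$ with those of $\{f>t\}$. This follows from the gradient flow between regular levels, since a nested intersection of compact connected sets is connected.

We construct forests $\mathcal T_1\subset\dots\subset\mathcal T_m$ such that $\mathcal T_j$ lies in $\{f\ge t_j\}$, has the critical points in this set as its vertices, and has exactly one component in each component of this set. Start with $\mathcal T_0=\emptyset$ and suppose $\mathcal T_{j-1}$ is given. Then each component $D$ of $\{f>t_j\}$ contains exactly one component of $\mathcal T_{j-1}$.

The set $\{f\ge t_j\}$ is the union of the finitely many closures $\overline D$ and the critical points $y$ of level $t_j$. Two closures can meet only at such a point. Hence the components of $\{f\ge t_j\}$ correspond to those of the bipartite graph in which $y$ is joined to $D$ when $y\in\overline D$. Choose a spanning tree in each component of this graph. By (A2), each chosen edge $(y,D)$ can be realized by a path which starts at $y$, otherwise lies in $D$, and ends at a vertex of $\mathcal T_{j-1}$. Adding the points $y$ and these paths gives $\mathcal T_j$.

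Since $\Sigma$ is connected, $\mathcal T_\xi=\mathcal T_m$ is a tree. For this tree the count in (1) is exact at every level.

(3) Take $\epsilon_y=1-\#\{e:y_e=y\}$. These numbers add up to one because $\mathcal T_\xi$ is a tree. By the Morse lemma, near $y$ the set $\{f>f(y)\}$ is empty, has two components, or is connected, according as $A_\xi(y)$ has zero, one, or more negative eigenvalues. So the number of edges with $y_e=y$ is zero, one or two, or exactly one, respectively.
\end{proof}

\begin{lemma}\label{lemLip}
The function $W$ is Lipschitz on the set of finite vectors.
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be finite and $\delta>\max_\Sigma|f_\xi-f_{\xi'}|$. By (A1),
\[
\Lambda_{\xi'}(\mathcal T_\xi)\le W(\xi)+2B\delta .
\]
Each critical point $z$ of $f_{\xi'}$ can be joined to a vertex of $\mathcal T_\xi$ by a path in $\{f_\xi>f_\xi(z)-\delta\}$. Attaching $z$ as a new vertex along this path increases $\Lambda_{\xi'}$ by at most $3\delta$. By Lemma \ref{lemtree}(1), $W(\xi')\le W(\xi)+5B\delta$.
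\end{proof}

From now on $W$ denotes the continuous extension to $\R^N$.

\subsection{The differential inequality}
We call a line \emph{good} if it has the property in (A3). The non-regular vectors on a good line form a closed discrete set. They are all finite. Indeed, by (A1) an infinite critical set would have an infinite component, and all points of that component would be degenerate.

\begin{lemma}\label{lemkink}
Let $\xi_t=\xi_0+ta$ be a good line, where $\xi_0$ is any of its points. Then there is $b\in\R$ such that
\[
W(\xi_t)\le W(\xi_0)+bt+o(|t|)\quad\text{as }t\to0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal T=\mathcal T_{\xi_0}$. The minimum point of $f_{\xi_0}$ on each edge is unique, so
\[
\Lambda_{\xi_t}(\mathcal T)=W(\xi_0)+bt+o(|t|),\qquad b=\sum_vx(v)\cdot a-\sum_ex(y_e)\cdot a .
\]
We consider $t>0$; the case $t<0$ is the same. For small $s>0$ the vectors $\xi_s$ are regular, so their critical points form finitely many smooth arcs $y(s)$. The limit set of such an arc as $s\to0$ is connected and consists of critical points of $f_{\xi_0}$. It is therefore a single vertex $y(0)$ of $\mathcal T$.

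By \eqref{branch}, the derivative of $f_{\xi_s}(y(s))$ is $x(y(s))\cdot a$. Hence, uniformly for $0\le s\le t$,
\begin{align*}
f_{\xi_t}(y(s))&=f_{\xi_s}(y(s))+(t-s)\,x(y(s))\cdot a\\
&=f_{\xi_0}(y(0))+t\,x(y(0))\cdot a+o(t).
\end{align*}
So attaching the vertex $y(t)$ to $\mathcal T$ along the arc changes $\Lambda_{\xi_t}$ by $o(t)$. We do this for every arc and apply Lemma \ref{lemtree}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
On a small ball of regular vectors, $W$ is a continuous selection from the finitely many analytic functions $\sum\epsilon_yp_y$ with $\epsilon_y\in\{0,\pm1\}$. Two of these either coincide or agree only on a null set. Hence near almost every $\xi$ we have $W=\sum\epsilon_yp_y$, with the coefficients given by Lemma \ref{lemtree}(3) at $\xi$. Denote the resulting pointwise Hessian by $[D^2W]$. It is locally integrable by \eqref{integrable}.

Let $a$ be a coordinate vector. On almost every line $\xi_t=\xi_0+ta$, the function $w(t)=W(\xi_t)$ has a locally integrable pointwise second derivative $[w'']=[D^2W](a,a)$, and the line is good. Subtract from $w$ a second primitive of $[w'']$, and call the result $v$. On each open interval of regular vectors, $w$ is piecewise analytic with isolated break points, so $v$ is piecewise linear there. By Lemma \ref{lemkink}, its slope can only decrease at a break point. Thus $v$ is concave on each such interval. Applying Lemma \ref{lemkink} again at the endpoints, we see that $v$ is concave on the whole line. Therefore $w''\le[w'']$ in the sense of distributions.

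Integrating over the lines and summing over $a$, we get from \eqref{branch}
\[
\int W\Delta\phi\le\int\phi(\xi)\sum_y\epsilon_y\frac{\sigma_{n-1}(A_\xi(y))}{\det A_\xi(y)}\,d\xi .
\]
If $\epsilon_y\ne0$, then $(y,\xi)\in\cN_1$ and $\epsilon_y=\sgn\det A_\xi(y)$. The area formula now gives \eqref{super}.
\end{proof}

\section{An estimate in Gauss space}\label{secG}

For a Lipschitz function $V$ on $\R^N$, with Hermite components $V_k$ of degree $k$, the Poincar\'e deficit is
\[
\mathcal D(V)=\int|DV|^2d\gamma-\int V^2d\gamma+\Big(\int V\,d\gamma\Big)^2=\sum_{k\ge2}(k-1)\|V_k\|_{L^2(\gamma)}^2 .
\]

\begin{lemma}\label{lemG}
Let $u=\int V\,d\gamma$, and let $e$ be a unit vector with $\int V\,\xi\cdot e\,d\gamma\le0$. Suppose that $V\ge u+1$ on the hyperplane $\{\xi\cdot e=\tau\}$ for some $\tau\ge1$. Then
\[
\mathcal D(V)\ge\pi\,\overline\Phi(\tau).
\]
\end{lemma}

\begin{proof}
Let $f(t)$ be the Gaussian mean of $V$ on $\{\xi\cdot e=t\}$, and set
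\[
F(t)=f(t)-u-t\int V\,\xi\cdot e\,d\gamma .
\]
Then $F(\tau)\ge1$ and $\int F\varphi=\int F'\varphi=0$. Since $k-1\ge k/2$ for $k\ge2$, we also have $\mathcal D(V)\ge\frac12\int(F')^2\varphi$.

Consider evaluation at $\tau$ on the space of functions with $\int F\varphi=\int F'\varphi=0$, normed by $(\int(F')^2\varphi)^{1/2}$. From the identity
\[
F(\tau)=\int_\R F'(t)\big(\Phi(t)-1_{\{t>\tau\}}\big)\,dt,
\]
the squared norm of this functional is
\[
K(\tau)=\int_\R\frac{(\Phi(t)-1_{\{t>\tau\}})^2}{\varphi(t)}\,dt-\tau^2 .
\]
Hence $\mathcal D(V)\ge1/(2K(\tau))$, and it suffices to prove
\begin{equation}\label{num}
2\pi K(\tau)\le1/\overline\Phi(\tau)\quad\text{for }\tau\ge1 .
\end{equation}

We first check \eqref{num} at $\tau=1$. In terms of the orthonormal Hermite polynomials $\mathsf h_k$, the same squared norm is $\sum_{k\ge2}\mathsf h_k(\tau)^2/k$. Thus
\[
K(0)=\sum_{j\ge1}\binom{2j}{j}\frac{4^{-j}}{2j}=\log2 .
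\]
Moreover,
\[
K'(\tau)=\frac{I(\tau)}{\varphi(\tau)}=2\sum_{j\ge1}\frac{\tau^{2j+1}}{(2j+1)!!},\qquad I(\tau):=2\Phi(\tau)-1-2\tau\varphi(\tau).
\]
So $K(1)=\log2+\frac16+\frac1{45}+\frac1{420}+\dots<0.89$, and $2\pi K(1)<5.6<6<1/\overline\Phi(1)$.

Next we compare derivatives. We need $2\pi I\le\varphi^2/\overline\Phi^{\,2}$ on $[1,\infty)$. For $\tau\ge1$,
\[
-\frac{d}{d\tau}\frac{\varphi}{\sqrt{1+\tau^2}}=\varphi\,\frac{\tau(2+\tau^2)}{(1+\tau^2)^{3/2}}\ge\varphi,
\]
and therefore $\varphi^2/\overline\Phi^{\,2}\ge1+\tau^2$. It remains to show that
\[
J(\tau):=\frac{1+\tau^2}{2\pi}-I(\tau)\ge0 .
\]
We have $J'=2\tau(\frac1{2\pi}-\tau\varphi)$, and $\tau\varphi$ decreases on $[1,\infty)$. So $J$ is smallest at the point $\tau_*$ where $\tau_*\varphi(\tau_*)=\frac1{2\pi}=0.15915\ldots$. Since $1.7\,\varphi(1.7)>0.1598$ and $1.75\,\varphi(1.75)<0.152$, we have $1.7<\tau_*<1.75$. Using $\Phi(1.75)<0.96$, we obtain
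\[
J(\tau_*)=\frac{3+\tau_*^2}{2\pi}-\big(2\Phi(\tau_*)-1\big)>0.93-0.92>0 .\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}

\subsection{Proof of Theorem \ref{thm1}}
We first assume that the immersion is analytic. Place the origin in the convex hull of $x(\Sigma)$, so that $h\ge0$.

Since $\Sigma$ is $(n-1)$-convex, at least $n-1$ principal curvatures are positive at each point. For $\xi=s\nu$ we have $A_\xi=sA$. When $s<0$, this has at least $n-1\ge2$ negative eigenvalues, so it does not contribute to \eqref{super}. Using the homogeneity of $W$, we can therefore write \eqref{super} in polar coordinates as
\begin{equation}\label{supersphere}
\int_{\Sp^n}W\,Lq\le\int_{\Sp^n}q\,d\mu\qquad\text{for all }0\le q\in C^\infty(\Sp^n).
\end{equation}
Let $|\mu|=\int_\Sigma\sigma_{n-1}$. The choice $q=1$ gives
\begin{equation}\label{width}
n\int_{\Sp^n}h\le|\mu| .
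\end{equation}

\emph{Step 1. A nonnegative potential.} Let $\xi\in\Sp^n$ be regular, and consider the coefficients in Lemma \ref{lemtree}(3). A point with $\nu=-\xi$ has $\epsilon_y=0$. A point with $\nu=\xi$ has $\epsilon_y=1$ if $\sigma_n>0$, and $\epsilon_y\in\{0,-1\}$ if $\sigma_n<0$. Since
\[
\sum_y\epsilon_y=1,\qquad\sum_{\nu(y)=\xi}\sgn\sigma_n(y)=d,
\]
exactly $1-d$ points with $\nu=\xi$ have $\sigma_n<0$ and $\epsilon_y=0$. In particular $d\le1$. The difference $W(\xi)-P(\xi)$ is the sum of the heights of these points, so it is at most $(1-d)h(\xi)$. As $W\ge h$, it follows that $P\ge d\,h$.

Set $m=\max\{0,-d\}$ and $Q=P+mh$. Then $Q$ is bounded and nonnegative. Since $h$ is convex, $Lh\ge0$. By Lemma \ref{lemP} and \eqref{width}, the measure $\widehat\mu=LQ=\mu+mLh$ satisfies
\[
\widehat\mu\ge\mu\ge0,\qquad|\widehat\mu|\le(1+m)|\mu| .
\]

\emph{Step 2. Testing with $Q$.} For $\varepsilon>0$ let $Q_\varepsilon=e^{\varepsilon\Delta}Q$. Then $Q_\varepsilon\ge0$ and $LQ_\varepsilon\ge0$. By $h\le W$ and \eqref{supersphere},
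\[
\int h\,LQ_\varepsilon\le\int Q_\varepsilon\,d\mu=\int Q\,LQ_\varepsilon-m\int h\,LQ_\varepsilon .
\]
Let $\widehat\mu_k$ be the component of $\widehat\mu$ in the spherical harmonics of degree $k$, and let $\lambda_k=k(k+n-1)$. Then
\[
\int Q\,LQ_\varepsilon=\frac{|\widehat\mu|^2}{n\omega_n}-\sum_{k\ge2}e^{-\varepsilon\lambda_k}\frac{\|\widehat\mu_k\|_{L^2}^2}{\lambda_k-n}.
\]
As $\varepsilon\to0$, we have $\int h\,LQ_\varepsilon\to\int h\,d\widehat\mu\ge\int h\,d\mu$. We conclude that
\begin{equation}\label{key}
\int h\,d\mu\le(1+m)\frac{|\mu|^2}{n\omega_n},
\end{equation}
and, when $d\ge0$,
\begin{equation}\label{stab}
\int h\,d\mu+\sum_{k\ge2}\frac{\|\mu_k\|_{L^2}^2}{\lambda_k-n}\le\frac{|\mu|^2}{n\omega_n}.
\end{equation}
Neither inequality depends on the origin, because $\mu=LP$ annihilates linear functions.

\emph{Step 3. Conclusion.} Now let the immersion be smooth, and approximate it in $C^2$ by analytic immersions. These are eventually $(n-1)$-convex with the same degree. Their support functions converge uniformly and their measures $\mu$ converge weakly. So \eqref{key} and, by Fatou's lemma, \eqref{stab} remain valid. Since $p\le h(\nu)$, identity \eqref{hsiung} gives
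\begin{equation}\label{ph}
\frac2{n-1}\int_\Sigma\sigma_{n-2}=\int_\Sigma p\,\sigma_{n-1}\le\int h\,d\mu .
\end{equation}
Together with \eqref{key}, this proves \eqref{main1}.

Suppose that $d\ge0$ and equality holds. Then \eqref{ph} and $\sigma_{n-1}>0$ give $p=h(\nu)$ everywhere. So $x(\Sigma)$ lies on the boundary of its convex hull, $A\ge0$, and $P=d\,h$ almost everywhere. Here $d\ne0$ because $\mu\ne0$. By \eqref{stab}, $\mu_k=0$ for $k\ge2$. Hence $h$ is a constant plus a linear function, and the convex hull is a ball. Thus $x$ is a covering of a round sphere, and so a diffeomorphism onto it. Conversely, round spheres give equality. \qed

\subsection{Proof of Theorem \ref{thm2}}
Since the square root is subadditive, we may assume that $\Sigma$ is connected. By approximation, we may assume that the immersion is analytic.

On $\cN$ consider the function $p(y,\xi)=x(y)\cdot\xi$ and the measure $\rho$ with density $(H\cdot\xi)^+\gamma(\xi)$. Let $X$ be a standard Gaussian vector in the normal space at $y$. For a function $G$ on $\cN$,
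\[
\int_\cN G\,d\rho=\frac1{2\pi}\int_\Sigma\mathbb E\big[(H\cdot X)^+G(y,X)\big].
\]
We have $\mathbb E[(H\cdot X)^+(x\cdot X)]=\frac12H\cdot x$ and $\int_\Sigma H\cdot x=2|\Sigma|$. Hence
\[
\rho(\cN)=(2\pi)^{-3/2}\int_\Sigma|H|,\qquad\int_\cN p\,d\rho=\frac{|\Sigma|}{2\pi}.
\]
Rescale so that $\rho(\cN)=1$. Then \eqref{main2} is equivalent to
\begin{equation}\label{goal}
\int_\cN p\,d\rho\le1 .
\end{equation}
Place the origin at the circumcenter of $x(\Sigma)$, and let $R$ be the circumradius. The origin lies in the convex hull of the points of $x(\Sigma)$ of norm $R$. In particular $W\ge h\ge0$.

\emph{Step 1. Testing with a truncation of $W$.} Let $q\ge0$ be bounded and Lipschitz on $\R^N$. Integrate by parts in \eqref{super} and, by approximation, take $\phi=q\gamma$. Since $\xi\cdot DW=W$, we get
\begin{equation}\label{supergauss}
\int\big(qW-Dq\cdot DW\big)\,d\gamma\le\int_\cN q(\xi)\,d\rho .
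\end{equation}
For $q=1$ this says $\int W\,d\gamma\le1$. By \eqref{linhart},
\begin{equation}\label{Rbound}
R\le\sqrt{\pi/2}.
\end{equation}

By the intermediate value theorem, there is $c\in[1,2]$ such that $V=\min\{W,c\}$ and $u=\int V\,d\gamma$ satisfy $c=1+u$. Take $q=c-V$ in \eqref{supergauss}. The left side equals
\[
\int\big((c-V)V+|DV|^2\big)\,d\gamma=cu-u^2+\mathcal D(V)=u+\mathcal D(V).
\]
On $\cN$ we have $W(\xi)\ge p$, so $q\le(c-p)^+=c-p+(p-c)^+$. Therefore
\begin{equation}\label{almost}
\int_\cN p\,d\rho\le1-\mathcal D(V)+\int_\cN(p-c)^+\,d\rho .
\end{equation}

\emph{Step 2. The truncation error.} Let $\tau=c/R$. The variables $H\cdot X$ and $x\cdot X$ are centered Gaussians, with standard deviations $|H|$ and at most $R$. By the Hardy-Littlewood rearrangement inequality,
\[
\mathbb E\big[(H\cdot X)^+(x\cdot X-c)^+\big]\le|H|\int_\R t^+(Rt-c)^+\varphi(t)\,dt=|H|\,R\,\overline\Phi(\tau).
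\]
Integrating over $\Sigma$ and using \eqref{Rbound}, we obtain
\begin{equation}\label{tail}
\int_\cN(p-c)^+\,d\rho\le\sqrt{2\pi}\,R\,\overline\Phi(\tau)\le\pi\,\overline\Phi(\tau).
\end{equation}

\emph{Step 3. The deficit absorbs the error.} By the choice of origin, there is a unit vector $e$ with $Re\in x(\Sigma)$ and $e\cdot\int V\xi\,d\gamma\le0$. Then $W\ge R(\xi\cdot e)^+$, so $V=c=u+1$ on $\{\xi\cdot e=\tau\}$.

We check that $\tau\ge1$. By \eqref{Rbound}, $\tau\ge1/R>0.79$. Since $V\ge R\min\{(\xi\cdot e)^+,\tau\}$,
\[
\frac uR\ge\int_0^\tau\overline\Phi(t)\,dt\ge\int_0^{0.79}\Big(\frac12-\frac t{\sqrt{2\pi}}\Big)dt>0.27 .
\]
Thus $\tau=(1+u)/R>1$, and Lemma \ref{lemG} gives $\mathcal D(V)\ge\pi\overline\Phi(\tau)$. Together with \eqref{almost} and \eqref{tail}, this proves \eqref{goal}. \qed

\end{document}
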